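\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTW}{\mathrm{OPT}_{\mathrm{wit}}}
\newcommand{\etal}{\emph{et al.}}

\title{\MakeUppercase{Optimal Self-Improving Convex Hulls in the Plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_1,\ldots,p_n$ be independent random points in the plane, each with its own unknown continuous distribution, and fix $0<\eps\le1$. This paper describes an algorithm that turns $O(n^\eps)$ sample inputs into a data structure of size $O(n^{1+\eps})$ and thereafter computes convex hulls in $O(\OPT/\eps)$ expected time. Here $\OPT$ is the expected cost of the best decision tree designed with full knowledge of the distributions. This removes the additive $n\log\log n$ term from the self-improving algorithm of Clarkson, Mulzer and Seshadhri (2014). The guarantee also covers more decision trees than theirs: any multilinear test on a bounded number of points is allowed, and the tree need not certify its output.
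\end{abstract}

\section{Introduction}

Finding the convex hull of $n$ points in the plane is one of the oldest problems in computational geometry. Optimal algorithms are known for the worst case \cite{g72}, for every output size \cite{c96,ks86}, and for every point set when the order of the input is ignored \cite{abc17}. The \emph{self-improving} model of Ailon \etal\ \cite{a11} asks for optimality on every product distribution. The $i$th input item is drawn from its own unknown distribution, and after a period of training the algorithm must keep up with any algorithm tailored to these distributions. This has been achieved for sorting and Delaunay triangulations \cite{a11} and for planar maxima \cite{cms14}, and there are extensions to some dependent inputs \cite{ccjw20,cw21}.

For convex hulls, the best result is due to Clarkson, Mulzer and Seshadhri \cite{cms14}. Using $O(n^\eps)$ training inputs and $O(n^{1+\eps})$ space, they obtain expected time
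\[
  O\bigl(n\log\log n+\eps^{-1}(n+\OPTW)\bigr) \enspace ,
\]
where $\OPTW$ is the cost of the best tree of point-line comparisons that reports the hull together with a witness for each non-extreme point. An optimal bound was announced in \cite{cms10}, but the analysis proved incorrect (see \cite{cms14}), and the gap has remained. One source of difficulty is that the effort a point deserves depends on the other points. If $n-3$ points are uniform on a circle and the other three usually, but not always, enclose that circle, then the former should usually be discarded in constant time each and must occasionally be sorted.

We close the gap with an idea from distribution-sensitive point location. Bose \etal\ \cite{b10a,b10b} build a shallow partition tree for the query distribution and hand the queries that it fails to settle to a backup structure. Because a line crosses only a small part of the tree, no linear decision tree settles queries much faster. We give each input point such a tree, and show that the optimal cost pays for following each point down its tree until its cell lies inside the hull. Unlike a subdivision, however, the hull is not known in advance. Our main contribution is a way to find it at constant amortized cost per tree step. We run gift wrapping \cite{j73} around the input together with a shrinking sequence of learned convex ``floors,'' and move a point one level down its tree whenever it is inspected. A by-product is that witnesses change the optimal cost by only a constant factor. We do not treat higher dimensions or tests that are not multilinear.

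Several other ingredients have precedents. Clarkson \etal\ \cite{cms14} use a learned typical hull and interleaved searches, and they simulate tests on several points by tests on single points. Multilinear tests are handled through the corners of cells by Afshani \etal\ \cite{abc17}. Resolving uncertain points only as needed is the subject of de~Berg \etal\ \cite{b25}, who spend polylogarithmic time per point resolved. Our floors are duals of planar shallow cuttings \cite{m92}.

\section{Preliminaries}

The input is $P=(p_1,\ldots,p_n)$, where the $p_i$ are independent and $p_i$ has distribution $D_i$. As in \cite{cms14}, the distributions are \emph{continuous}, meaning that every line has probability zero. We may therefore assume that the input points are in general position, both among themselves and relative to anything fixed before $P$ is drawn. We write $\mu=\sum_i D_i$, so that $\mu(X)$ is the expected number of input points in $X$. Algorithms run on a real RAM, logarithms are to base 2, and $n$ is sufficiently large in terms of $\eps$.

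For a compact set $Z$, let $U(Z)$ be the set of points in or vertically below the convex hull of $Z$. Our task is to list the indices of the vertices of $U(P)$ from left to right. The lower hull is found symmetrically.

A \emph{$c$-multilinear decision tree} branches, at each internal node, on the sign of a nonzero polynomial that involves at most $c$ input points and is affine in each of them when the others are fixed. Each leaf holds a list of indices. This list must be correct for every input in general position that reaches the leaf with no test vanishing, whether or not that input lies in the support of the distributions. Let $\OPT_c$ be the infimum, over such trees, of the expected depth of the leaf reached by $P$. Every point must be examined, so $\OPT_c\ge n/c$.

The trees of \cite{cms14} compare an input point with a line. The line is fixed, or has a fixed direction and passes through an input point, or joins an input point to a fixed point or to another input point. For each non-vertex $p_i$ these trees must also name a \emph{witness pair}, that is, two input points whose segment passes above $p_i$. All their tests are $3$-multilinear, so $\OPT_3\le\OPTW$.

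A \emph{direction} is a unit vector in the closed upper half-circle. Directions are ordered clockwise from $(-1,0)$ to $(1,0)$. A \emph{cap} with direction $u$ is a halfplane $\{y:\langle y,u\rangle>s\}$ or its closure.

Suppose $K=U(Z)$ has vertices $z_1,\ldots,z_M$ from left to right, with $M\ge2$. Its edges are $e_a=z_az_{a+1}$ for $0<a<M$, and two vertical rays $e_0$ and $e_M$. Let $h_a$ be the open cap that is bounded by the line through $e_a$ and disjoint from $K$. Denote its closure by $\bar h_a$ and its direction by $u_a$, and put $h_{-1}=h_{M+1}=\emptyset$. For any point $y$, the vectors $u$ with $\langle y,u\rangle\ge\max_a\langle z_a,u\rangle$ form a convex cone that does not contain both $(-1,0)$ and $(1,0)$. The same holds with strict inequality. This gives the following \emph{arc property}.
\begin{quote}
The directions in which $y$ is on or beyond the supporting line of $K$ form an arc, as do those in which it is strictly beyond. In particular, $\{a:y\in\bar h_a\}$ and $I_K(y)=\{a:y\in h_a\}$ are intervals.
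\end{quote}
If $y\notin K$, then $I_K(y)$ contains the index of the edge vertically below $y$, or $0$ or $M$ if $y$ is left or right of $K$. Starting from this index, doubling search finds both ends of $I_K(y)$ in $O(1+\log(1+|I_K(y)|))$ time.

\section{The Data Structure}\label{sec:ds}

This section explains what is learned during training and how it is used. We need a sampling theorem, quoted in the form given by Har-Peled and Sharir \cite{hs11}, and an algorithm for depth regions.

\begin{thm}[Li, Long and Srinivasan 2001 \cite{lls01}]\label{thm:sample}
Let $\nu$ be a probability measure, let $\mathcal{X}$ be a family of sets of finite VC-dimension, and let $0<\rho,\eta,q<1$. Let $S$ be an i.i.d.\ sample from $\nu$ of size at least $\gamma\eta^{-2}\rho^{-1}\log(1/(\rho q))$, where $\gamma$ depends only on the VC-dimension. With probability at least $1-q$, every $X\in\mathcal{X}$ satisfies
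\[
  \bigl|\,|S\cap X|/|S|-\nu(X)\bigr|\le\eta\max\{\nu(X),\rho\} \enspace .
\]
\end{thm}

\begin{thm}[Matou\v{s}ek 1991 \cite{m91}]\label{thm:depth}
Let $S$ be a set of $N$ points in general position in $\R^2$, and let $1\le d\le N/4$. The points $y$ such that every closed halfplane containing $y$ contains at least $d$ points of $S$ form a convex polygon, which can be computed in $O(N\log^4N)$ time.
\end{thm}

For large $N$ this polygon has nonempty interior, by the centerpoint theorem and general position. Call $K=U(Z)$, with $M\ge2$ vertices, a \emph{$k$-floor} if
\begin{enumerate}
\item[(F1)] $M=O(n/k)$,
\item[(F2)] $\mu(h_a)\le12k$ for every $a$, and
\item[(F3)] $\mu(X)\ge k$ for every closed cap $X$ that meets $K$.
\end{enumerate}
Let $k_j=16^j$, and let $J$ be the least integer with $k_J\ge10\ln n$.

\begin{lem}\label{lem:floors}
From $O(\log n)$ training inputs we can construct the following, in $n\log^{O(1)}n$ time and with probability $1-O(n^{-2})$:
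\begin{enumerate}
\item regions $K_1\supseteq\cdots\supseteq K_J$, where $K_j$ is a $k_j$-floor, and
\item a partition of $\R^2$ into $W=O(n)$ vertical slabs, each of $\mu$-measure at most $2$, such that every vertex of every $K_j$ lies on a slab boundary.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda=\Theta(\log n)$ be a sufficiently large integer. Draw a sample $S$ of $N=\lambda n$ points from $\mu/n$ by repeatedly choosing a uniformly random $i$ and taking an unused training value of $p_i$. By Chernoff's bound, $2\lambda$ training inputs suffice with probability $1-n^{-2}$. By Theorem~\ref{thm:sample} with $\rho=1/n$ and $\eta=1/2$, we may assume that
\begin{equation}\label{eq:approx}
  \bigl|\,|S\cap X|/\lambda-\mu(X)\bigr|\le\tfrac12\max\{\mu(X),1\}
\end{equation}
for all halfplanes and vertical strips $X$.

Fix $k=k_j$ and put $\kappa=3k\lambda/2$. Let $R$ be the polygon of Theorem~\ref{thm:depth} for $d=2\kappa$, and let $g_0,\ldots,g_L$ be the open caps of the edges of $U(R)$. Each $\bar g_a$ meets $R$, so it contains at least $2\kappa$ points of $S$. Also, $R$ is the intersection of all closed halfplanes that omit fewer than $2\kappa$ points of $S$. By Helly's theorem, a closed halfplane disjoint from $R$ is disjoint from the intersection of two of these. It follows that each $g_a$ contains fewer than $4\kappa$ points of $S$.

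We next thin out the caps. For each point of $S$ that lies in some $\bar g_a$, record the last such $a$, and sort the records. Keep the indices $0$ and $L$. For every $\kappa$th record $a$, keep $a$ and, if $a<L$, keep $a+1$. Let $K_j$ be the complement of the union of the kept caps. At most $2N/\kappa+2$ caps are kept, which gives (F1). Each has fewer than $6k\lambda$ points of $S$, so (\ref{eq:approx}) gives (F2).

Consider consecutive kept indices $a<a'$. If $a'=a+1$, then $\bar g_a\cap\bar g_{a'}$ contains a vertex of $R$. Otherwise fewer than $\kappa$ records lie in $[a,a')$, and by the arc property $\bar g_a\cap\bar g_{a'}$ contains more than $\kappa$ points of $S$. In both cases the two bounding lines meet at a vertex of $K_j$. A closed cap that meets $K_j$ contains $\bar g_a\cap\bar g_{a'}$ for the pair whose directions enclose its own. It therefore contains at least $\kappa$ points of $S$, and (\ref{eq:approx}) gives (F3).

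A point of $K_{j+1}\setminus K_j$ would lie in a cap of measure at most $12k_j<k_{j+1}$, contrary to (F3). So the floors are nested. To form the slabs, draw vertical lines through all floor vertices and through every $\lambda$th point of $S$ in left-to-right order. There are $O(n)$ lines by (F1), and (\ref{eq:approx}) bounds the measure of each slab by $2$.
\end{proof}

We now build a \emph{partition tree} $T_i$ for each $D_i$. A constant-factor saving per level is all that we need, so Willard's four-way partitions \cite{w82} can replace the simplicial partitions used in \cite{b10a}. Set
\[
  m=\lceil n^{\eps/2}\rceil \enspace ,\qquad \eta=m^{-1/3} \enspace ,\qquad \delta=\eps/50 \enspace ,
\]
and take $m$ further training values of $p_i$. The root of $T_i$ is a triangle with all these samples in its interior. A triangle $\Delta$ at depth $t$ that meets $w$ slabs is a \emph{narrow leaf} if $t\ge\delta\log w$. Failing that, it is a \emph{light leaf} if its interior holds fewer than $40\eta m$ samples. Otherwise we find, in linear time \cite{m85}, two lines such that each of their four open quadrants holds at least a fifth of the samples interior to $\Delta$. The lines cut $\Delta$ into four convex pieces with at most five sides each. Triangulating the pieces yields the children of $\Delta$, of which there are at most $12$.

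\begin{lem}\label{lem:trees}
The tree $T_i$ has $O(n^{4\delta})$ nodes. With probability at least $1-n^{-3}$ it has the following properties.
\begin{enumerate}
\item[(T1)] For every internal node $\Delta$ and every line, the children of $\Delta$ whose interiors meet the line have total $D_i$-measure at most $\frac56D_i(\Delta)$.
\item[(T2)] The probability that $p_i$ lies outside the root or in a light leaf is $O(n^{-\eps/12})$.
\end{enumerate}
\end{lem}

\begin{proof}
The height is at most $\lceil\delta\log W\rceil$, which gives the size bound. By Theorem~\ref{thm:sample} with $\rho=1/2$, we may assume that the sample estimates the measure of every open convex polygon with at most five sides to within $\eta$.

If an internal node holds a fraction $s\ge40\eta$ of the sample, then each of its four pieces has at least a fraction $(s/5-\eta)/(s+\eta)\ge7/41>1/6$ of its measure. Every line misses one of the four open quadrants, which proves (T1). The exterior of the root has measure at most $\eta$, and each light leaf has measure at most $41\eta$. The total is $O(n^{4\delta}\eta)=O(n^{-\eps/12})$.
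\end{proof}

Write $I_j$ for $I_{K_j}$. For every slab and every $j$ we store the index of the edge of $K_j$ that spans the slab, or $0$ or $M$ if the slab is left or right of $K_j$. For every corner $x$ of every triangle we store its slab, its rank in the left-to-right order of all corners, and the ends of the intervals $I_1(x),\ldots,I_J(x)$. This completes the training, which takes $O(n^{1+\eps})$ time and space. From now on we assume that the conclusions of Lemmas~\ref{lem:floors} and~\ref{lem:trees} hold, and all probabilities refer to a fresh input $P$.

The point $p_i$ determines a sequence of \emph{cells} $C_i^0\supseteq C_i^1\supseteq\cdots$. These are the closed triangles on its search path in $T_i$, followed by $\{p_i\}$ repeated forever. If $p_i$ is outside the root, every cell is $\{p_i\}$. The only corner of the cell $\{p_i\}$ is $p_i$.

The algorithm keeps a counter $t_i$, initially $0$, and the current cell of $i$ is $C_i^{t_i}$. To \emph{advance} $i$ is to increment $t_i$. This takes constant time, with one exception. When the cell first becomes $\{p_i\}$, we find the slab of $p_i$ by binary search among the slabs that meet its leaf, or among all slabs if it is outside the root. This search is our backup structure. After it, $I_j(p_i)$ is computed by doubling search, once for each $j$ for which it is needed.

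Let $Q_j$ be the convex hull of $U(P)\cup K_j$, so that
\[
  Q_1\supseteq\cdots\supseteq Q_J\supseteq U(P) \enspace .
\]
Given $P$, we find its leftmost and rightmost points, and advance each index until its cell lies in the closed vertical strip between them. Let $j_0$ be the least $j\le J$ such that $K_j$ lies in the interior of this strip, with $j_0=\infty$ if there is none. Initially every index is \emph{live}, and the whole strip is the only \emph{gap}.

We then run stages $j=j_0,\ldots,J$, where stage $j$ computes $Q_j$. A \emph{gap of $Q_j$} is the closed vertical strip between two input vertices of $Q_j$ that are separated, along $Q_j$, by one or more vertices of $K_j$ and by no other vertices. An input vertex of $Q_j$ is a vertex of $U(P)$ and of every later $Q_{j'}$. Outside the interiors of the gaps, all these regions coincide. A stage thus only needs to trace $Q_j$ across the gaps that it inherits.

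Within stage $j$, the symbols $z_a$, $h_a$ and $M$ refer to $K_j$. For a vertex $v$ of $Q_j$, let
\[
  b(v)=\max\{a:v\in\bar h_a\} \enspace .
\]
Thus $b(z_a)=a$, and $b(v)=\max I_j(v)$ when $v$ is an input point. There are buckets numbered $0,\ldots,M$. To \emph{file $i$ from $b$} is to put $i$ in bucket $a$, for the least $a\ge b$ such that the current cell of $i$ meets $h_a$. If there is no such $a$, then $i$ goes in no bucket. Filing takes constant time, given the intervals of the corners of the cell.

The stage begins by filing every live index from $0$. It then visits the inherited gaps from left to right. In each gap it sets $v$ to the input vertex at the left end, and repeats the following \emph{step}, with $b=b(v)$, until $v$ is the input vertex at the right end.
\begin{enumerate}
\item Empty all buckets numbered at most $b+1$. The indices removed are said to be \emph{touched}.
\item Among $z_{b+1}$ (if $b<M$) and the touched points $p_i$ strictly to the right of $v$, choose the point $r$ that maximizes the slope of $vr$. Record the edge $vr$.
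\item Advance each touched index once. Continue to advance it until its cell has no point above the line $vr$, and then file it from $b$.
\item Replace $v$ with $r$.
\end{enumerate}
At the end of the stage we mark the slabs that meet a gap of $Q_j$. Every live index whose cell has no corner in a marked slab is \emph{retired} and is no longer live. If no gap remains, we output the input vertices found. If $j_0=\infty$, or if a gap survives stage $J$, we compute $U(P)$ from scratch by Graham's scan \cite{g72}.

\section{Analysis}

The quantity that connects the algorithm to the optimal decision tree is
\[
  \sigma_i=\min\{t:C_i^t\subseteq U(P)\} \enspace .
\]
We first show that the optimal tree pays for $\sum_i\sigma_i$. The rest of the section shows that the algorithm spends little more.

\begin{lem}\label{lem:lower}
For every $c$, $\ \E\bigl[\sum_i\sigma_i\bigr]=O(n+c^2\OPT_c)$.
\end{lem}

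\begin{proof}
For this proof only, extend each $T_i$ to infinite depth. Split each triangle of positive measure by two lines that quarter its measure exactly, as the ham-sandwich theorem allows, and triangulate the pieces. Property (T1) still holds. Let $\Delta_i^t$ be the triangle at depth $t$ that contains $p_i$. Condition on which points lie outside their roots and on the positions of those points. They have $\sigma_i=0$, and we treat them as constants.

We simulate a given $c$-multilinear tree while revealing only the triangles $\Delta_i^{\tau_i}$, where each $\tau_i$ starts at $0$. At a node with test $\phi$ we proceed in rounds. A round increments $\tau_i$ for every point in the test. We stop as soon as $\phi$ is nonnegative at all tuples of corners of the revealed triangles, or nonpositive at all of them.

By multilinearity, the value of $\phi$ at a tuple of interior points is a combination of the corner values with positive weights. Almost surely $\phi(P)\ne0$, so the corner values are not all zero. When we stop, $\phi$ therefore has the strict sign of $\phi(P)$ on the whole product of the interiors, and the branch is determined by what has been revealed. Consequently, given the history of the simulation, the points are independent and $p_i$ has distribution $D_i$ conditioned on $\Delta_i^{\tau_i}$.

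To bound the number of rounds at a node, suppose the test involves $p_1,\ldots,p_c$, and let $\Delta_1,\ldots,\Delta_c$ be their triangles $s$ levels further down. For each $a\le c$ and each choice of corners $x_1,\ldots,x_{a-1}$ of $\Delta_1,\ldots,\Delta_{a-1}$, consider the affine function
\[
  y\mapsto\phi(x_1,\ldots,x_{a-1},y,p_{a+1},\ldots,p_c) \enspace .
\]
This function is independent of $p_a$. Applying (T1) $s$ times shows that it takes both signs on $\Delta_a$ with probability at most $(5/6)^s$. There are fewer than $3^c$ such functions.

Suppose that none of them takes both signs and that, say, $\phi(P)>0$. An affine function that does not take both signs on a triangle, and is nonnegative at an interior point, is nonnegative at the corners. Induction on $a$ now shows that $\phi$ is nonnegative at all tuples of corners, so $s$ rounds suffice. The expected number of rounds is thus at most $\sum_{s\ge0}\min\{1,3^c(5/6)^s\}=O(c)$. Hence $\E[\sum_i\tau_i]$ is $O(c^2)$ times the expected cost of the tree.

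When the simulation ends, moving one point $p_i$ to a generic interior point $y$ of $\Delta_i^{\tau_i}$ leaves the output unchanged. If $p_i$ is not a vertex of $U(P)$, then $y$ is not a vertex of the new hull, so $y\in U(P\setminus\{p_i\})=U(P)$. In this case $\Delta_i^{\tau_i}\subseteq U(P)$ and $\sigma_i\le\tau_i$.

If $p_i$ is a vertex, then $\Delta_i^{\tau_i}$ lies in the vertical strip between the two neighbouring vertices. (The strip is unbounded on one side for the first and last vertex.) Let $w_i$ be the number of slabs that meet this strip. The search path in $T_i$ reaches a leaf by depth $\max\{\tau_i,\lceil\delta\log w_i\rceil\}$, so $\sigma_i\le\tau_i+w_i+1$. Each slab boundary lies in at most two of the strips, so $\sum w_i\le2W+n=O(n)$.
\end{proof}

The next lemma contains all the geometry of a stage. Its first part says where the next vertex can be. Its second part confines the vertices at which an enclosed point can be inspected.

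\begin{lem}\label{lem:geometry}
Let $v$ and $r$ be consecutive vertices of $Q_j$, with $v$ on the left, and let $b=b(v)$.
\begin{enumerate}
\item Every point strictly to the right of $v$ and strictly above the line $vr$ lies in $h_b\cup h_{b+1}$. The vertex $r$ is either $z_{b+1}$ or an input point in $h_b\cup h_{b+1}$. In particular, $b(r)\ge b$.
\item If $x\in Q_j$ has $I_j(x)=[f,f']$ and $f\le b<f'$, then $v\in\bar h_f$.
\end{enumerate}
\end{lem}

\begin{proof}
If $b=M$, then everything strictly to the right of $v$ is in $h_M$, and Part~1 follows. Suppose $b<M$, so that $v\in\bar h_b\setminus\bar h_{b+1}$. Then $z_{b+1}$ is strictly to the right of $v$. (For $b=0$, note that a vertex of $Q_j$ cannot be directly below $z_1$.) The slope of $vz_{b+1}$ lies between the slopes of $e_b$ and $e_{b+1}$, where $e_0$ and $e_M$ have slopes $+\infty$ and $-\infty$. So every point strictly above the line $vz_{b+1}$ is in $h_b\cup h_{b+1}$.

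Since $z_{b+1}\in Q_j$, the slope of $vr$ is at least that of $vz_{b+1}$. If it is larger, then $r\in h_b\cup h_{b+1}$, so $r$ is an input point. If the slopes are equal, then $r=z_{b+1}$ by general position. This proves Part~1.

For Part~2, let $u$ be the upward normal of $vr$. The arc of directions in which $v$ is on or beyond the supporting line of $K_j$ contains $u$ and $u_b$, but not $u_{b+1}$. So $u$ precedes $u_{b+1}$. If $u$ equals or precedes $u_f$, then $u_f$ lies between $u$ and $u_b$. It then belongs to the arc, and $v\in\bar h_f$.

Otherwise $u$ lies strictly between $u_f$ and $u_{b+1}$. These two directions are not opposite, because $x\in h_f\cap h_{b+1}$ whereas $h_0\cap h_M=\emptyset$. Hence $u=\alpha u_f+\beta u_{b+1}$ with $\alpha,\beta>0$. As $x\in Q_j$,
\[
  0\le\langle v-x,u\rangle=\alpha\langle v-x,u_f\rangle+\beta\langle v-x,u_{b+1}\rangle \enspace .
\]
The last term is negative, since $x\in h_{b+1}$ and $v\notin\bar h_{b+1}$. Thus $\langle v-x,u_f\rangle>0$, and $x\in h_f$ implies $v\in h_f$.
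\end{proof}

\begin{lem}\label{lem:correct}
Stage $j$ computes $Q_j$. When it ends, every live cell lies in $Q_j$, every retired cell lies in $U(P)$, and every vertex of $U(P)$ that lies in a gap is live.
\end{lem}

\begin{proof}
We use induction on $j$, with the initial strip in the role of $Q_{j_0-1}$. By Lemma~\ref{lem:geometry}, $b$ never decreases during the stage. So at each step, any live index whose cell meets $h_b\cup h_{b+1}$ is in a bucket numbered at most $b+1$, and is touched.

The successor $r$ of $v$ on $Q_j$ is either $z_{b+1}$ or an input point in $h_b\cup h_{b+1}$. In the latter case it is a vertex of $U(P)$ in an inherited gap, so it is live and is touched. Since all candidates lie in $Q_j$, the step chooses $r$. An input point is interior to each of its triangles, so the step also reduces the cell of an input vertex $r$ to $\{r\}$. The initialization does the same for the two extreme points. Hence $b(v)$ is available whenever it is needed.

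Let $y$ be a point of a live cell after the last step. By induction, $y\in Q_{j-1}$. If $y\notin Q_j$, then $y$ is in the interior of an inherited gap. It is therefore strictly above some edge $vr$ traced in this stage, and strictly to the right of $v$. By Lemma~\ref{lem:geometry} the index was touched in that step, after which its cell had no point above the line $vr$. This is a contradiction.

A newly retired cell has all its corners in $Q_j$ and outside the gaps, so it lies in $U(P)$. If it is a triangle, then $p_i$ is not a vertex of $U(P)$. If it is $\{p_i\}$, then $p_i$ lies in no gap, now or later.
\end{proof}

Define $Y_{i,j,t}$ as follows. For each corner $x$ of $C_i^t$ with $I_j(x)=[f,f']\ne\emptyset$, take the three caps $h_{f-1}$, $h_f$ and $h_{f'}$ of $K_j$. Then $Y_{i,j,t}$ is the number of input points other than $p_i$ in the union of these at most nine caps. The caps depend on the input only through $p_i$.

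\begin{lem}\label{lem:touch}
In stage $j$, index $i$ is touched at most $3(8+Y_{i,j,\sigma_i})$ times while $t_i\ge\sigma_i$.
\end{lem}

\begin{proof}
Consider such a touch, in the step at a vertex $v$. Let $b=b(v)$, and let $b'$ be the corresponding value in the previous step of the stage, or $0$ in the first step. The index comes from a bucket $a$ with $b'\le a\le b+1$. Its cell meets $h_a$ and is contained in $C_i^{\sigma_i}$. So some corner $x$ of $C_i^{\sigma_i}$ has $a\in I_j(x)=[f,f']$. Charge the touch to $x$, and note that $x\in U(P)\subseteq Q_j$.

If $b>f'$, then $b'\le f'<b$, which happens in at most one step. Otherwise $f-1\le b\le f'$. If $b=f-1$ or $b=f'$, then $v$ is in $\bar h_{f-1}$ or $\bar h_{f'}$ by the definition of $b$. In the remaining cases $v\in\bar h_f$ by Lemma~\ref{lem:geometry}. These three closed caps contain at most six vertices of $K_j$ and at most $1+Y_{i,j,\sigma_i}$ input points. Each vertex starts at most one step, so $x$ is charged at most $8+Y_{i,j,\sigma_i}$ times.
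\end{proof}

A deep floor allows many touches, so we must show that few indices reach the late stages. For $1\le j\le J$, call a slab \emph{$j$-pending} if $j<j_0$ or if the slab meets a gap of $Q_j$. The following proof adapts the exponential decay argument of \cite{cf90,cs89} to points with different distributions.

\begin{lem}\label{lem:decay}
For every slab, every $i$, and almost every value of $p_i$, the conditional probability that the slab is $j$-pending is $O(e^{-k_j/2})$.
\end{lem}

\begin{proof}
Put $k=k_j$. Let $D'_i$ be the point mass at $p_i$, and let $D'_s=D_s$ for $s\ne i$. If $j<j_0$, then $h_0$ or $h_M$ contains no input point. By (F3), this has probability at most $2e^{1-k}$.

Suppose instead that the slab meets a gap. The gap contains a vertex of $K_j$, and no such vertex is interior to a slab. So the gap contains a boundary line $\ell$ of the slab. The edge of $U(P)$ that crosses $\ell$ is not an edge of $Q_j$, and hence $K_j$ has a point above its line. By (F3), the cap above this edge has measure at least $k$. We bound the probability of this event for a fixed $\ell$.

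For $a\ne a'$, let $\chi_{aa'}$ indicate that $p_a$ is left of $\ell$ and $p_{a'}$ is right of $\ell$, and let $H_{aa'}$ be the open cap above the line $p_ap_{a'}$. The probability in question is
\[
  \sum_{a\ne a'}\E\Bigl[\chi_{aa'}\,\mathbf{1}\{\mu(H_{aa'})\ge k\}\prod_{s\ne a,a'}\bigl(1-D'_s(H_{aa'})\bigr)\Bigr] \enspace .
\]
We have $1-x\le(1-x/2)e^{-x/2}$ for $0\le x\le1$, and $\sum_{s\ne a,a'}D'_s(H_{aa'})\ge\mu(H_{aa'})-3$. So the probability is at most
\[
  4e^{(3-k)/2}\sum_{a\ne a'}\frac14\,\E\Bigl[\chi_{aa'}\prod_{s\ne a,a'}\bigl(1-\tfrac12D'_s(H_{aa'})\bigr)\Bigr] \enspace .
\]
Form $P'$ by keeping each input point independently with probability $1/2$. The last sum is the expected number of edges of $U(P')$ that cross $\ell$, which is at most $1$.
\end{proof}

From here on $t_i$ denotes the final value of the counter. Let $j_i$ be the last stage during which $i$ is live, with $j_i=0$ if no stage is run.

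\begin{lem}\label{lem:counter}
For every $i$, $\ \E[t_i+k_{j_i}]=O(1+\E[\sigma_i])$.
\end{lem}

\begin{proof}
Apart from one advance per touch, an index is advanced only when its cell leaves the initial strip or rises above a supporting line of $Q_j$. In either case the cell is not contained in $U(P)$. Lemma~\ref{lem:touch} therefore gives
\begin{equation}\label{eq:touch}
  t_i\le\sigma_i+\sum_{j=1}^{j_i}3(8+Y_{i,j,\sigma_i}) \enspace .
\end{equation}
Both $\sigma_i$ and $j_i$ are correlated with the $Y$'s, so we bound all the $Y$'s at once. Given $p_i$, the variable $Y_{i,j,t}$ is a sum of independent indicators, with mean at most $108k_j$ by (F2). Hence $\E[e^{Y_{i,j,t}}]\le e^{108(e-1)k_j}\le e^{186k_j}$. Put
\[
  X_i=\sum_{j=1}^J\sum_{t\ge0}\max\bigl\{0,\,Y_{i,j,t}-200k_j-\sqrt t\,\bigr\} \enspace .
\]
Since $\max\{0,x\}\le e^x$, we get $\E[X_i]\le\sum_{j,t}e^{-14k_j-\sqrt t}=O(1)$. The $k_j$ grow geometrically, and $j_i\sqrt{\sigma_i}\le j_i^2+\sigma_i\le k_{j_i}+\sigma_i$. So (\ref{eq:touch}) implies
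\begin{equation}\label{eq:t}
  t_i=O(\sigma_i+k_{j_i}+X_i) \enspace .
\end{equation}

Next, let $B_{i,j}$ be the event that some cell $C_i^t$ with $t\le k_j^2$ has a corner in a $j$-pending slab, and put $V_i=\sum_{j=1}^Jk_j\mathbf{1}\{B_{i,j}\}$. The $O(k_j^2)$ slabs containing these corners are determined by $p_i$. By Lemma~\ref{lem:decay},
\[
  \E[V_i]=O\Bigl(\sum_jk_j^3e^{-k_j/2}\Bigr)=O(1) \enspace .
\]
Suppose $j_i=j+1\ge2$. When stage $j+1$ began, the cell of $i$ had a corner in a $j$-pending slab. So either $t_i>k_j^2$ or $B_{i,j}$ occurs. In all cases,
\begin{equation}\label{eq:k}
  k_{j_i}\le16\bigl(1+\sqrt{t_i}+V_i\bigr) \enspace .
\end{equation}
Substituting in (\ref{eq:t}) gives $t_i\le A(1+\sigma_i+X_i+V_i+\sqrt{t_i})$ for an absolute constant $A$. As $A\sqrt{t_i}\le(A^2+t_i)/2$, it follows that $t_i=O(1+\sigma_i+X_i+V_i)$. By (\ref{eq:k}), the same bound holds for $k_{j_i}$. Taking expectations proves the lemma.
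\end{proof}

\begin{thm}\label{thm:main}
Let $0<\eps\le1$, and let $D_1,\ldots,D_n$ be unknown continuous distributions on $\R^2$. From $O(n^\eps)$ training inputs, a data structure can be built in $O(n^{1+\eps})$ time and space such that the following holds with probability at least $1-1/n$. For an input drawn from $D_1\times\cdots\times D_n$, the structure finds the upper convex hull in expected time
\[
  O\bigl(\eps^{-1}(n+c^2\OPT_c)\bigr) \enspace ,
\]
simultaneously for all $c$. In particular, the expected time is $O(\eps^{-1}\OPT_c)$ for every constant $c$, and it is $O(\eps^{-1}\OPTW)$.
\end{thm}

\begin{proof}
Section~\ref{sec:ds} gives the training bounds, and Lemma~\ref{lem:correct} gives correctness. We divide the running time into five parts.
\begin{enumerate}
\item Every touch includes an advance, and a live index needs constant additional time per stage. So initialization, touches, advances, filing and retirement take $O(n+\sum_i(t_i+j_i))$ time, not counting the searches in Parts~3 and~4.

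\item Each step of stage $j$ ends at a vertex of $K_j$, at a newly found vertex of $U(P)$, or at the right end of an inherited gap. Every inherited gap other than the initial strip contains its own vertex of $K_{j-1}$. By (F1) there are $O(n)$ steps in all. Since $b$ is nondecreasing, scanning the buckets costs $O(n/k_j)$ per stage plus $O(1)$ per step. Marking costs constant time per gap and per marked slab, which is $O(n/k_j+ne^{-k_j/2})$ in expectation by Lemma~\ref{lem:decay}. The sum over all stages is $O(n)$.

\item The binary search from a narrow leaf takes $O(1+t_i/\delta)$ time. Any other binary search takes $O(\log n)$ time, and by (T2) these contribute $O(n)$ in expectation.

\item The doubling search for $I_j(p_i)$ is made only if $j\le j_i$. Its cost is $O(j+|I_j(p_i)|/k_j)$, because $\log(1+x)\le\log k_j+\log(1+x/k_j)$. By (F1) and (F2), $\E[\sum_i|I_j(p_i)|]=\sum_a\mu(h_a)=O(n)$ for each $j$. The expected total is $O(n+\sum_i\E[j_i^2])$.

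\item Graham's scan is used only if some slab is $J$-pending. By Lemma~\ref{lem:decay}, this has probability $O(ne^{-k_J/2})=O(n^{-4})$.
\end{enumerate}
The expected time is therefore $O(\eps^{-1}(n+\sum_i\E[t_i+k_{j_i}]))$. Lemmas~\ref{lem:counter} and~\ref{lem:lower} turn this into the stated bound. The last sentence of the theorem follows from $n\le c\,\OPT_c$ and $\OPT_3\le\OPTW$.
\end{proof}

Witness pairs can be added in $O(n)$ expected time. If Graham's scan is used, it supplies them. Otherwise, Lemma~\ref{lem:correct} shows that every final cell lies in $U(P)$. Radix sort the corners of the triangular cells by their stored ranks, and merge them with the hull vertices. This gives the hull edge above each corner. If $Z$ is the set of at most six endpoints of the edges above the corners of the cell of $i$, then $p_i$ is interior to $U(Z)$, and the edge of $U(Z)$ above $p_i$ is a witness pair.

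For a non-vertex with cell $\{p_i\}$, scan the hull edges that meet its slab. The slabs of the hull vertices are known, so one linear pass finds the first such edge for every slab. The number of edges scanned is at most one more than the number of other input points in the slab, and its expectation is at most $3$ by Lemma~\ref{lem:floors}.

Every test that the resulting algorithm applies to the input is a point-line comparison of one of the kinds allowed in \cite{cms14}. Fixing a successful training run with $\eps=1$ thus yields a tree in their model, and shows that the two notions of optimality agree.

\begin{thm}
Within the bounds of Theorem~\ref{thm:main}, one can also report a witness pair for every input point that is not a vertex of the upper hull. Consequently, for every constant $c\ge3$ and all continuous distributions $D_1,\ldots,D_n$, we have $\OPTW=\Theta(\OPT_c)$.
\end{thm}

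\end{document}
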